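\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\cal F}}

\title{How long are the progressions in level-sets of convolutions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A\subseteq\Z_N$ be dense. We show that the longest arithmetic progression one can guarantee in the upper level-set $\{x:1_A*1_A(x)>\gamma N\}$, for fixed small $\gamma>0$, has length $\exp(\Theta(\sqrt{\log N}))$. Thus for level-sets the gap between Green's exponent $1/2$ and Ruzsa's exponent $2/3$ closes at $1/2$. For the lower level-set $\{x:1_A*1_A(x)<\gamma N\}$ of a set with $|A+A|\leq 19N/20$, we show that the guaranteed length is $N^{\gamma^{\Theta(1)}}$. The quasi-polynomial bounds familiar from Bogolyubov-type theorems therefore fail for lower level-sets, and they fail for convolutions of every order. This settles the three conjectures in Croot's paper on lower level-sets: the first is true, and the second and third are false.
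\end{abstract}

\section{Introduction}

Convolving the indicator function of a dense set with itself smooths it, and one way to measure the smoothing is to look for arithmetic progressions on which the convolution stays large, or stays small. Lower bounds for the lengths of such progressions come from work of Bourgain \cite{bourgain}, Green \cite{green}, Croot, \L aba and Sisask \cite{cls}, and Croot \cite{croot}. In this paper we construct sets showing that, for level-sets, the known bounds of both kinds have the right shape.

We first fix some notation. Throughout, $N$ is a prime. For $A\subseteq\Z_N$ and $k\geq2$ we write
$$
1_A^{(k)}(x)\ :=\ |\{(a_1,\dots,a_k)\in A^k : a_1+\cdots+a_k=x\}|,
$$
so that $1_A^{(2)}=1_A*1_A$. The support of this function is $kA$. Progressions have distinct terms, and $\|t\|$ is the distance from $t$ to the nearest integer. A {\it Bohr neighborhood of dimension at most $d$} is a set $\{x:\|\xi_ix/N\|\leq\rho \text{ for } i\leq d\}$, where $\xi_1,\dots,\xi_d\in\Z_N$.

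We begin with upper level-sets. Green \cite{green} proved that if $A$ has fixed positive density, then $A+A$ contains a progression of length $\exp(c\sqrt{\log N})$. The proof in \cite{cls} finds it among the popular sums. In the other direction, Ruzsa \cite{ruzsa} found sets of density close to $1/2$ whose sumsets have no progression of length $\exp((\log N)^{2/3+\eps})$, and this is the bound recorded for upper level-sets in \cite{croot}. Our first theorem lowers the exponent for level-sets to $1/2$.

\begin{theorem}\label{upper}
Let $0<\theta<1/2$. There is $C=C(\theta)$ such that the following hold for all sufficiently large primes $N$.
\begin{enumerate}
\item[(a)] For every $0<\gamma\leq1/16$ there is $A\subseteq\Z_N$ with $|A|\geq\theta N$ such that $\{x:1_A*1_A(x)>\gamma N\}$ contains no progression longer than
$$
\exp\Big(C\sqrt{\log N\cdot\log(1/\gamma)\cdot\log\log(1/\gamma)}\Big).
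$$
\item[(b)] There is $A\subseteq\Z_N$ with $|A|\geq\theta N$ such that $A+A$ contains no progression longer than $\exp\big(C(\log N)^{2/3}(\log\log N)^{1/3}\big)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{upper_sharp}
Fix $0<\theta<1/2$ and $0<\gamma<\theta^2/2$. The minimum, over all $A\subseteq\Z_N$ with $|A|\geq\theta N$, of the length of the longest progression in $\{x:1_A*1_A(x)>\gamma N\}$ is $\exp(\Theta_{\theta,\gamma}(\sqrt{\log N}))$.
\end{corollary}

\noindent{\bf Note:} We do not close the gap between $1/2$ and $2/3$ for the sumset $A+A$ itself. Part (b) only refines Ruzsa's bound. Part (a) does say what a solution must involve: to reach length $\exp((\log N)^{1/2+c})$ in general, one has to allow terms with at most $N\exp(-(\log N)^{2c-o(1)})$ representations.
\bigskip

We turn to lower level-sets. Croot \cite[Corollary 1]{croot} showed that if $|A+A|\leq(1-\eps)N$, then $\{x:1_A*1_A(x)<\gamma N\}$ contains a translate of a Bohr neighborhood of dimension $O(\eps^{-1}\gamma^{-6})$. Hence it contains a progression of length
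\begin{equation}\label{crootbound}
\gg\ \sqrt{\eps}\,\gamma^3N^{c\eps\gamma^6}.
\end{equation}
He made three conjectures, which we paraphrase. In the last two, $A$ is any set for which both $A$ and the complement of $A+A$ have density at least $\exp(-(\log N)^{c})$, and $X=\{x:1_A*1_A(x)<N\exp(-(\log N)^c)\}$. Each $c$ stands for some constant in $(0,1)$, not necessarily the same one.
\begin{enumerate}
\item[(C1)] There are sets with $|A|>N/4$ and $|A+A|\leq99N/100$ for which the complement of $A+A$ has no progression longer than $N^{o(1)}$.
\item[(C2)] The set $X$ contains a progression of length $\exp((\log N)^c)$.
\item[(C3)] There is a union $S$ of disjoint translates of one Bohr neighborhood, of dimension at most $(\log N)^c$ and density at least $\exp(-(\log N)^c)$, with $|S\triangle X|\leq|S|/100$.
\end{enumerate}
The last two were proposed as a route to Behrend-type bounds in Roth's theorem, and later work makes them look plausible. Kelley and Meka \cite{km} obtained such bounds. For $A$ of density $\theta$, the set $2A-2A$ contains a Bohr neighborhood of dimension $O(\log^4(2/\theta))$ by Sanders \cite{sanders}. The exponent $4$ has recently been reduced to $3$ by Fei \cite{fei} and by Hosseini, Kelley and Lovett \cite{hkl}.

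Our second theorem shows that lower level-sets obey no bounds of this quality. They can be made to avoid containing any member of a prescribed family of $\exp(\gamma^{-c})$ sets, whether or not those sets have arithmetic structure.

\begin{theorem}\label{lower}
For every $k\geq2$ there is $c=c(k)>0$ with the following property. Suppose that $N^{-c}\leq\gamma\leq c$ and $L\geq1/\gamma$. Let $\F$ be a family of at most $L^{\gamma^{-c}}$ subsets of $\Z_N$, each with at least $L$ elements. Then there is $A\subseteq\Z_N$ with
$$
|A|\ >\ \frac{2N}{3k}\qquad\text{and}\qquad |kA|\ \leq\ \Big(1-\frac1{10k}\Big)N,
$$
such that every $P\in\F$ has at least $|P|/(40k)$ elements $x$ with $1_A^{(k)}(x)\geq\gamma N^{k-1}$.
\end{theorem}

There are at most $N^2$ progressions of any given length, so the next statement is immediate.

\begin{corollary}\label{lower_aps}
For $k,c,\gamma$ as above, there is a set $A$ with the same bounds on $|A|$ and $|kA|$ such that $\{x:1_A^{(k)}(x)<\gamma N^{k-1}\}$ contains no progression of length at least $\max(1/\gamma,N^{2\gamma^c})$.
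\end{corollary}

Take $k=2$ and compare with (\ref{crootbound}). For fixed small $\gamma$ and $N\to\infty$, the length that can be guaranteed when $|A+A|\leq19N/20$ is $N^{\gamma^{\Theta(1)}}$. Letting $\gamma$ decrease with $N$ decides the conjectures.

\begin{corollary}\label{conjectures}
There is an absolute constant $C$ such that for every large prime $N$ there is $A\subseteq\Z_N$, with $|A|>N/3$ and $|A+A|\leq19N/20$, for which the set
$$
Y\ :=\ \{x:1_A*1_A(x)<N/(\log N)^C\}
$$
has the following property. If $P$ is a progression, or a translate of a Bohr neighborhood of dimension at most $\log N$, and $|P|\geq(\log N)^C$, then $|P\setminus Y|\geq|P|/80$.

Consequently (C1) is true, while (C2) and (C3) are false for every choice of the constants.
\end{corollary}

In these examples the threshold lies far below the mean of the convolution. One might still hope for a polylogarithmic dependence on the density when the threshold is comparable to the mean, as it is in \cite{km}. This also fails, even for thresholds far above the mean and for sets with very small sumset.

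\begin{theorem}\label{sparse}
For every $k\geq2$ there is $C=C(k)$ with the following property. For every integer $m\geq C$ and every prime $N\geq m^C$ there is $A\subseteq\Z_N$ with $|A|=\theta N$, where $m^{-C}\leq\theta\leq1/m$, such that $|kA|\leq4N/m$ and the set
$$
\{x:1_A^{(k)}(x)<C^{-1}m\,\theta^kN^{k-1}\}
$$
contains no progression of length at least $m^CN^{9/m}$.
\end{theorem}

\noindent{\bf Note:} The mean of $1_A^{(k)}$ is $\theta^kN^{k-1}$, and $m\geq\theta^{-1/C}$. So a polynomial dependence on $\theta$, as in \cite[Theorem 4]{croot}, cannot be avoided.
\bigskip

The constructions build on earlier ideas. Theorem \ref{upper} uses Ruzsa's niveau sets \cite{ruzsa}, whose popular differences were studied for another purpose by Wolf \cite{wolf}. The new step is Lemma \ref{frequencies}, which tolerates a positive proportion of uncontrolled frequencies with no logarithmic loss. The digit sets behind Theorems \ref{lower} and \ref{sparse} are a variant of the ``two families'' of Cohn, Kleinberg, Szegedy and Umans \cite{cksu}. Attaching a separate frequency to each piece of such a configuration is similar to a device of Fox and Zhao \cite{foxzhao}. What we need in addition is that each piece acts on the whole group, while all the interactions between pieces together occupy almost none of it.

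Section \ref{future} lists some questions left open. Section \ref{auxiliary} collects four standard estimates, Section \ref{key} contains the constructions, and Section \ref{proofs} deduces the results above.

\section{Future directions}\label{future}

The dependence on $\gamma$ in Theorem \ref{upper}(a) may be essentially correct until it meets Ruzsa's bound.
\bigskip

\noindent{\bf Conjecture.} Fix $\theta>0$. If $|A|\geq\theta N$ and $\exp(-(\log N)^{1/3})\leq\gamma<\theta^2/2$, then $\{x:1_A*1_A(x)>\gamma N\}$ contains a progression of length $\exp\big((\log N\cdot\log(1/\gamma))^{1/2-o(1)}\big)$.
\bigskip

At the smallest $\gamma$ this would show that $2/3$ is the right exponent for sumsets.

For lower level-sets, it remains to find the exponent of $\gamma$ in $N^{\gamma^{\Theta(1)}}$. Our value of $c$ is governed by how small $Q$ can be in Lemma \ref{digits}. That is a question of the same kind as the two families problem of \cite{cksu}, which arose in the study of matrix multiplication.

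\section{Some auxiliary lemmas}\label{auxiliary}

The first lemma is the usual Riesz product estimate.

\begin{lemma}\label{riesz}
Suppose that $\xi_1,\dots,\xi_m\in\Z_N$ satisfy no non-trivial relation with coefficients in $\{-1,0,1\}$. If $c_j,\beta_j\in\R$, $\sum c_j^2\leq V$ and $u,V>0$, then
$$
\Big|\Big\{x:\sum_jc_j\cos(2\pi\xi_jx/N+\beta_j)\geq u\Big\}\Big|\ \leq\ Ne^{-u^2/2V}.
$$
\end{lemma}

\noindent{\bf Proof.} For $|y|\leq1$ we have $e^{ty}\leq\cosh t+y\sinh t$. Apply this to each term with $t=sc_j$, multiply, and average over $x$. All non-constant terms of the product have mean zero. So the mean of the exponential of $s$ times our sum is at most $\prod\cosh(sc_j)\leq e^{s^2V/2}$. Now take $s=u/V$ and use Markov's inequality. \hfill$\blacksquare$
\bigskip

Let $4N^{-1/2}\leq\delta\leq1/2$. Call $\xi\in\Z_N$ {\it $\delta$-generic} if $\|b\xi/N\|>N^{-1/2}$ for all integers $1\leq b\leq2/\delta$.

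\begin{lemma}\label{generic}
A uniformly random $\xi$ fails to be $\delta$-generic with probability at most $6/(\delta\sqrt N)$. If $\xi$ is $\delta$-generic, $I$ is an interval of at least $\sqrt N$ integers, and $\beta\in\R$, then at least $\delta|I|/2$ elements $a\in I$ satisfy $\|\xi a/N-\beta\|\leq\delta$.
\end{lemma}

\noindent{\bf Proof.} Each $b$ excludes at most $3\sqrt N$ values of $\xi$, which gives the first claim. By Dirichlet's theorem there is a reduced fraction $h/b$ with $b\leq\sqrt N$ and $|\xi/N-h/b|\leq1/(b\sqrt N)$. Genericity forces $b>2/\delta$. As $a$ runs over $b$ consecutive integers, the points $\xi a/N$ lie within $N^{-1/2}\leq\delta/4$ of $b$ equally spaced points of $\R/\Z$. Hence at least $3\delta b/2-1\geq\delta b$ of them are within $\delta$ of $\beta$. Finally, $I$ contains at least $|I|/2b$ disjoint runs of $b$ integers. \hfill$\blacksquare$

\begin{lemma}\label{cover}
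Let $0<\sigma\leq1/10$, and let $Z_1,\dots,Z_m$ be independent random subsets of $\Z_N$. Suppose that for each $j$ the events $\{x\in Z_j\}$ are pairwise independent, all with the same probability $p\geq0.99\sigma/m$. If $|P|\geq L\geq(50m/\sigma)^2$, then
$$
\Pr\Big(\Big|P\cap\bigcup_jZ_j\Big|<\sigma|P|/4\Big)\ \leq\ L^{-m/4}.
$$
\end{lemma}

\noindent{\bf Proof.} Put $P_j=P\setminus(Z_1\cup\dots\cup Z_j)$. Call $j$ {\it poor} if $|P_{j-1}|\geq0.9|P|$ and $|P_{j-1}\cap Z_j|<\frac23p|P_{j-1}|$. Conditionally on $Z_1,\dots,Z_{j-1}$, Chebyshev's inequality shows that $j$ is poor with probability at most $10/(pL)$.

On the event in the lemma, every $P_j$ has size at least $0.9|P|$. So each index that is not poor removes at least $0.6p|P|\geq0.59\sigma|P|/m$ points, and therefore at least $m/2$ indices are poor. This has probability at most
$$
2^m\big(10/(pL)\big)^{m/2}\ =\ \big(40/(pL)\big)^{m/2}\ \leq\ L^{-m/4}. \eqno\blacksquare
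$$

The last lemma is \cite[Theorem 1.2 and Lemma 2.2]{cls}, and is used only for the lower bound in Corollary \ref{upper_sharp}. Here $L^p$ norms and Fourier coefficients are defined by averaging over $\Z_N$.

\begin{lemma}\label{almost}
Let $p\geq2$, $0<\eps<1$ and $f:\Z_N\to\R$. There is a progression $T$ of length at least $c\eps N^{c\eps^2/p}$, with $c>0$ absolute, such that $\|f(\cdot+t)-f\|_{L^p}\leq\eps\|\hat f\|_{\ell^1}$ for all $t\in T$.
\end{lemma}

\section{The key lemmas and their proofs}\label{key}

\subsection{Frequencies for the upper level-sets}

We need frequencies such that, somewhere on every long progression, the corresponding characters are on average close to $-1$. The difficulty is that the common difference can be chosen to freeze some of the characters, or some integer combinations of them. We show that it can spoil only a small proportion.

\begin{lemma}\label{frequencies}
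Let $N$ be sufficiently large, let $(\log N)^{-1/2}\leq\eta\leq1/4$, and put
$$
m\ :=\ \Big\lceil\Big(\frac{2\log N}{\eta\log(1/\eta)}\Big)^{1/2}\Big\rceil.
$$
There are $\xi_1,\dots,\xi_m\in\Z_N$ such that:
\begin{enumerate}
\item[(i)] they satisfy no non-trivial relation $\sum h_j\xi_j=0$ with all $|h_j|\leq m$;
\item[(ii)] every progression of length at least $\eta^{-15m}$ has a term $y$ with
$$
\sum_j|\cos(\pi\xi_jy/N)|\ \leq\ 2\eta m.
$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Note that $\sqrt{\log N}\leq m\ll(\log N)^{3/4}$. Put $H=\lceil\eta^{-2}\rceil$ and $B=(2H+3)^m$. Then $\eta^{-2m}\leq B\leq\eta^{-3m}$ and $B^5\leq N$. Choose the $\xi_j$ independently and uniformly. Property (i) fails with probability at most $(2m+1)^m/N=o(1)$.

Fix $r\neq0$ and put $v_j=\xi_jr/N$. Call a non-zero $h\in\Z^m$ a {\it resonance} for $r$ if all $|h_j|\leq H+1$ and $\|h\cdot v\|\leq B^{-3}$. Let $J_r\subseteq\{1,\dots,m\}$ be a maximal set that supports no resonance. For each $j\notin J_r$ there is then a resonance supported on $J_r\cup\{j\}$ with $h_j\neq0$.

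For a fixed set $J$, condition on $(\xi_i)_{i\in J}$. For different $j\notin J$, the events that there is a resonance supported on $J\cup\{j\}$ with $h_j\ne0$ are independent. Each has probability at most $B(2B^{-3}+1/N)\leq1/B$. Summing over $J$ and $r$, the probability that some $J_r$ omits more than $\eta m$ indices is at most
$$
N2^mB^{-\eta m}\ \leq\ N^2\exp\big(-2\eta m^2\log(1/\eta)\big)\ \leq\ N^{-2}.
$$
Fix frequencies for which (i) holds and every $J_r$ omits at most $\eta m$ indices.

Consider a progression $y_0+ir$, $0\leq i<B^5$, and write $J=J_r$. Let $K(u)$ be $\sin^{2H}(\pi u)$, normalized to have integral $1$ on $\R/\Z$. Then $\int K(u)\cos^2(\pi u)\,du=1/(2H+2)\leq\eta^2/2$. On $(\R/\Z)^J$ define
$$
G(u)\ :=\ \Big(\eta^2m-\sum_{j\in J}\cos^2(\pi u_j)\Big)\prod_{j\in J}K(u_j).
$$
This is a trigonometric polynomial of degree at most $H+1$ in each variable. It has mean at least $\eta^2m/2$, and it has at most $B$ non-zero coefficients, each of size at most $\int|G|\leq m$.

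Evaluate $G$ at $u_j=\xi_j(y_0+ir)/N$ and average over $i$. Since $J$ supports no resonance, each non-constant character has average at most $B^3/(2B^5)$ in absolute value. The average of $G$ is therefore at least $\eta^2m/2-m/(2B)>0$. So some term $y$ has $\sum_{j\in J}\cos^2(\pi\xi_jy/N)<\eta^2m$. By the Cauchy--Schwarz inequality, the indices in $J$ contribute at most $\eta m$ to the sum in (ii). The other indices contribute at most $\eta m$ as well. \hfill$\blacksquare$

\subsection{Many sumsets that do not interact}

For lower level-sets the plan is as follows. If $D_j=\{a:\|\xi_ja/N\|\leq\rho\}$ with $\rho$ a small multiple of $1/m$, then the union of the $m$ sets $D_j+D_j$ has small density. For random $\xi_j$, however, that union meets every progression much longer than $N^{O(1/m)}$. We would like to take $A=\bigcup_jD_j$, but the cross sums $D_i+D_j$ would fill the group. We suppress them by also restricting the leading digits of each $D_j$. The point is that this costs only a factor polynomial in $m$.

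Call a $k$-tuple $((j_1,i_1),\dots,(j_k,i_k))$ of elements of $\{1,\dots,m\}\times\Z_k$ {\it complete} if $j_1=\dots=j_k$ and the $i_l$ are distinct.

\begin{lemma}\label{digits}
For every $k\geq2$ there is $C_0=C_0(k)$ such that for all $m\geq2$ there are an integer $Q\leq m^{C_0}$ and sets $U_{j,i}\subseteq\{0,\dots,Q-1\}$, for $1\leq j\leq m$ and $i\in\Z_k$, such that:
\begin{enumerate}
\item[(i)] $|U_{j,i}|=Q^{1/k}$, and $\sum_{i\in\Z_k}U_{j,i}=\{0,\dots,Q-1\}$ for every $j$;
\item[(ii)] the union $W\subseteq\Z$ of the sets $U_{j_1,i_1}+\dots+U_{j_k,i_k}$ over all incomplete tuples has $|W|\leq Q/(4km)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Put $\kappa=k^{-k}$ and $n=\lceil C'\log m\rceil$, with $C'$ large in terms of $k$. Choose independent uniformly random colorings $\chi_1,\dots,\chi_m:\{1,\dots,n\}\to\Z_k$. A position $t$ is {\it free} for a tuple if $\chi_{j_l}(t)\neq i_l$ for every $l$.

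In an incomplete tuple, each $j$ that occurs is paired with at most $k-1$ colors. So the positions are free independently, each with probability at least $\kappa$. By Chernoff's bound, fewer than $\kappa n/2$ are free with probability at most $e^{-\kappa n/8}$. There are at most $(km)^k$ tuples, so we can fix colorings for which every incomplete tuple has at least $\kappa n/2$ free positions.

To balance the colors, pass to the $kn$ positions $(t,s)$ with $s\in\Z_k$, and let the $j$th coloring give $(t,s)$ the color $\chi_j(t)+s$. Every color class now has exactly $n$ positions, and the free positions survive as those with $s=0$. Number the positions $0,\dots,kn-1$.

Fix an integer $q=q(k)\geq2$ with $k^kq^{-\kappa/2}\leq1/e$, and put $Q=q^{kn}$. Let $U_{j,i}$ consist of the integers in $[0,Q)$ whose non-zero base-$q$ digits all lie in positions of color $i$ under the $j$th coloring. Then (i) is clear.

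For an incomplete tuple, every element of the sumset can be written as $\sum_te_tq^t$ with $0\leq e_t<kq$, where $e_t=0$ at the free positions. The sumset therefore has size at most
$$
(kq)^{kn-\kappa n/2}\ \leq\ Q\,(k^kq^{-\kappa/2})^n\ \leq\ Qe^{-n}.
$$
Summing over tuples gives (ii), provided $C'$ is large enough. \hfill$\blacksquare$
\bigskip

The next lemma is the source of Theorems \ref{lower} and \ref{sparse}.

\begin{lemma}\label{main}
For every $k\geq2$ there is $C_1=C_1(k)$ with the following property. Suppose that
$$
m\geq200k,\qquad m^{-k}\leq\sigma\leq\frac1{10k},\qquad N\geq m^{C_1},\qquad L\geq(50m/\sigma)^2.
$$
Let $\F$ be a family of at most $L^{m/4}/4$ subsets of $\Z_N$, each of size at least $L$. Put $R=100k^2$. Then there are an integer $1\leq Q\leq m^{C_1}$ and a set of integers $E\subseteq(-N/R,\ N/k+N/R)$ which, viewed in $\Z_N$, satisfies:
\begin{enumerate}
\item[(i)] $|E|\leq20\sigma Q^{1/k-1}N$;
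\item[(ii)] $|kE|\leq(2\sigma+2/m)N$;
\item[(iii)] every $P\in\F$ has at least $\sigma|P|/4$ elements $x$ with
$$
1_E^{(k)}(x)\ \geq\ \Big(\frac{\sigma N}{800k^5mQ}\Big)^{k-1}.
$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Take $Q$, $U_{j,i}$ and $W$ from Lemma \ref{digits}, and set
$$
\ell:=\lfloor N/(RQ)\rfloor,\qquad \rho:=\sigma/(2m),\qquad\delta:=\rho/k^2.
$$
If $C_1$ is large enough, then $\ell\geq k\sqrt N$, $\ell\geq N/((R+1)Q)$, $\delta\sqrt N\geq24m$, $\rho N\geq50k$ and $N\geq m^2$.

Choose $\xi_j,t_j\in\Z_N$ for $1\leq j\leq m$, independently and uniformly, and put $\psi_j(a)=(\xi_ja+t_j)/N\in\R/\Z$. Let $E_{j,i}$ be the set of integers
$$
a=\ell(Qb+u)+s,\qquad 0\leq b\leq R/k,\quad u\in U_{j,i},\quad|s|<\ell,
$$
that satisfy $\|\psi_j(a)\|\leq2\rho/k$. Let $E$ be the union of all the $E_{j,i}$. It lies in the stated interval, which is shorter than $N$. Also define
$$
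Z_j\ :=\ \{x\in\Z_N:\|(\xi_jx+kt_j)/N\|\leq\rho\}.
$$

{\it Fixing the random choices.} We require three events, each of which fails with probability at most $1/4$.

First, every $\xi_j$ is $\delta$-generic, and in particular non-zero. This is Lemma \ref{generic}.

Second, every $P\in\F$ has at least $\sigma|P|/4$ elements in $\bigcup_jZ_j$. The events $\{x\in Z_j\}$ are pairwise independent in $x$, with common probability at least $2\rho-1/N\geq0.99\sigma/m$. So this follows from Lemma \ref{cover} and the bound on $|\F|$.

Third, (i) holds. Each $a$ satisfies $\|\psi_j(a)\|\leq2\rho/k$ with probability at most $5\rho/k$. Hence
$$
\E|E|\ \leq\ mk\cdot\frac{2R}k\cdot Q^{1/k}\cdot2\ell\cdot\frac{5\rho}k\ \leq\ 5\sigma Q^{1/k-1}N,
$$
and Markov's inequality applies.

Fix a choice for which all three events hold.

{\it The sumset is small.} A sum coming from an incomplete tuple has the form $\ell(Qb+w)+s$, with $0\leq b\leq R$, $w\in W$ and $|s|<k\ell$. There are at most $(R+1)|W|\cdot2k\ell\leq N/m$ such integers. A sum $x$ coming from a complete tuple with index $j$ satisfies $\|(\xi_jx+kt_j)/N\|\leq2\rho$. For each $j$ there are at most $4\rho N+1$ such residues. Altogether $|kE|\leq N/m+2\sigma N+m$, which gives (ii).

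{\it Every point of $Z_j$ is a popular sum.} Let $x\in Z_j$, viewed as an integer in $[0,N)$. Write
$$
x=\ell(Qb+w)+s,\qquad 0\leq s<\ell,\quad0\leq w<Q,\quad0\leq b\leq R.
$$
Index the colors by $1,\dots,k$. Write $b=b_1+\dots+b_k$ with $0\leq b_i\leq R/k$. By Lemma \ref{digits}(i), write $w=u_1+\dots+u_k$ with $u_i\in U_{j,i}$. Let $\tau\in[-\rho,\rho]$ represent $(\xi_jx+kt_j)/N$ modulo $1$.

For each $i<k$ choose $a_i=\ell(Qb_i+u_i)+s_i$ with
$$
0\leq s_i<\ell/k\qquad\text{and}\qquad\|\psi_j(a_i)-\tau/k\|\leq\delta.
$$
Then $a_i\in E_{j,i}$. By Lemma \ref{generic}, the number of choices for each $a_i$ is at least
$$
\frac{\delta\ell}{2k}\ \geq\ \frac{\sigma N}{800k^5mQ}.
$$
Put $a_k=x-a_1-\dots-a_{k-1}$. Then $a_k=\ell(Qb_k+u_k)+s_k$ with $|s_k|<\ell$. Since $\sum_{i\leq k}\psi_j(a_i)=\tau$ in $\R/\Z$, we also have $\|\psi_j(a_k)-\tau/k\|\leq(k-1)\delta\leq\rho/k$. So $a_k\in E_{j,k}$. This gives the required number of representations of $x$, and (iii) follows from the second event. \hfill$\blacksquare$

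\section{Proof of main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{upper}}

Choose $0<a\leq1$, depending only on $\theta$, such that a centered normal variable of variance $1/2$ exceeds $a$ with probability greater than $\theta$. Given $\eta$, take $m$ and $\xi_1,\dots,\xi_m$ from Lemma \ref{frequencies}, and set
$$
F(x):=\sum_{j=1}^m\cos(2\pi\xi_jx/N),\qquad A:=\{x:F(x)\geq a\sqrt m\}.
$$
By part (i) of that lemma, the first $m$ moments of $F$ on $\Z_N$ agree with those of a sum of $m$ independent cosines with uniformly distributed arguments. Since $m\geq\sqrt{\log N}$, the method of moments shows that the distribution of $F/\sqrt m$ tends to the normal distribution above as $N\to\infty$, uniformly in $\eta$. Hence $|A|\geq\theta N$ for large $N$.

Every progression of length at least $\eta^{-15m}$ contains a point $y$ for which the numbers $c_j=\cos(\pi\xi_jy/N)$ satisfy $\sum|c_j|\leq2\eta m$. Here
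\begin{equation}\label{length}
\log(\eta^{-15m})\ \ll\ \big(\eta^{-1}\log(1/\eta)\log N\big)^{1/2}.
\end{equation}
If both $x$ and $y-x$ belong to $A$, then
\begin{equation}\label{both}
a\sqrt m\ \leq\ \frac{F(x)+F(y-x)}2\ =\ \sum_jc_j\cos\Big(\frac{2\pi\xi_jx}N-\frac{\pi\xi_jy}N\Big).
\end{equation}

For (b), take $\eta=c_1(\log\log N/\log N)^{1/3}$. Then $\eta^2m\ll c_1^{3/2}$, so $2\eta m<a\sqrt m$ if $c_1=c_1(\theta)$ is small. Thus (\ref{both}) is impossible and $y\notin A+A$. The bound (\ref{length}) gives the stated length.

For (a), take $\eta=a^2/(4\log(1/\gamma))$. If $\eta<(\log N)^{-1/2}$, then (a) follows from (b). Otherwise Lemma \ref{frequencies} applies. We have $\sum c_j^2\leq\sum|c_j|\leq2\eta m$, so Lemma \ref{riesz} and (\ref{both}) give
$$
1_A*1_A(y)\ \leq\ N\exp(-a^2/4\eta)\ =\ \gamma N.
$$
Again (\ref{length}) gives the stated length. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{upper_sharp}}

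The upper bound is Theorem \ref{upper}(a), applied with $\min(\gamma,1/16)$ in place of $\gamma$.

For the lower bound we follow \cite{cls}. Let $|A|=\theta_0N\geq\theta N$ and $f=N^{-1}1_A*1_A$. Then $f$ has mean $\theta_0^2$, and $\|\hat f\|_{\ell^1}=\theta_0$. Apply Lemma \ref{almost} with $\eps=\theta_0/2e$ and $p=c'\theta\sqrt{\log N}$, where $c'$ is a small absolute constant. After shortening the progression, we may assume $|T|=\lfloor e^p\rfloor$. Then
$$
\E_x\max_{t\in T}|f(x+t)-f(x)|\ \leq\ |T|^{1/p}\eps\theta_0\ \leq\ \theta_0^2/2.
$$
So for some $x$ we have $f(x+t)\geq\theta_0^2/2>\gamma$ for all $t\in T$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{lower}}

Put $\sigma=1/(10k)$ and $m=\lceil200k\gamma^{-c}\rceil$. For any prescribed $C_2=C_2(k)$, a small enough choice of $c$ ensures that $m^{C_2}\leq1/\gamma\leq\min(L,N)$. Also $|\F|\leq L^{\gamma^{-c}}\leq L^{m/4}/4$. Taking $C_2$ large, we may therefore apply Lemma \ref{main}, and the lower bound in its part (iii) is at least $\gamma N^{k-1}$. Let $E$ be the resulting set, and put
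$$
I:=\{0,1,\dots,\lfloor2N/3k\rfloor\},\qquad A:=I\cup E.
$$
Then $|A|>2N/3k$. Since $1_A^{(k)}\geq1_E^{(k)}$, the assertion about $\F$ follows from (iii).

It remains to bound $|kA|$. As a set of integers, $A$ lies in $(-N/R,\,N/k+N/R)$. So the sums with at least one term in $I$ lie in an interval of length at most
$$
\frac{2N}{3k}+(k-1)\Big(\frac Nk+\frac{2N}R\Big)\ \leq\ \Big(1-\frac1{3k}+\frac1{50k}\Big)N.
$$
The other sums lie in $kE$, and $|kE|\leq(\frac1{5k}+\frac1{100k})N$ by (ii). Since $\frac13-\frac1{50}-\frac15-\frac1{100}>\frac1{10}$ and $N$ is large, we get $|kA|\leq(1-\frac1{10k})N$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{conjectures}}

Apply Theorem \ref{lower} with $k=2$, $C=2/c$, $\gamma=(\log N)^{-C}$ and $L=1/\gamma$. Let $\F$ consist of all the sets $P$ in the statement.

There are at most $N^3$ progressions. For a given list of frequencies the Bohr neighborhoods are nested, so there are at most $N$ of them. Hence there are at most $N^{\log N+2}$ translates of Bohr neighborhoods of dimension at most $\log N$. Since $L^{\gamma^{-c}}=\exp(C(\log N)^2\log\log N)$, the family is small enough for large $N$. This gives the set $A$.

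The complement of $A+A$ lies in $Y$, so it has no progression of length at least $(\log N)^C$. This proves (C1).

Whatever the constants in (C2) and (C3), for large $N$ the set $A$ satisfies their hypotheses and $X\subseteq Y$. So $X$ has no progression of length at least $(\log N)^C$, which refutes (C2). If $S$ is a non-empty union of disjoint translates as in (C3), then summing over the translates gives
$$
|S\triangle X|\ \geq\ |S\setminus Y|\ \geq\ |S|/80.
$$
The empty set does not work either, because $X$ contains the complement of $A+A$. This refutes (C3). \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{sparse}}

Apply Lemma \ref{main} with $\sigma=m^{-k}$ and $L=\lceil(50m^{k+1})^2N^{9/m}\rceil$, taking $\F$ to be the family of progressions of length $L$. If $C$ is large, then $L\leq N$, $L\leq m^CN^{9/m}$ and $|\F|\leq N^2\leq L^{m/4}/4$. Let $A=E$ and $\theta=|A|/N$.

Parts (i) and (ii) give $\theta\leq20m^{-k}\leq1/m$ and $|kA|\leq4N/m$. Since $1_A^{(k)}\leq|A|^{k-1}$ everywhere, part (iii) gives $\theta\geq\sigma/(800k^5mQ)\geq m^{-C}$.

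Finally, every progression of length $L$ contains a point $x$ as in (iii). By (i), at such a point
$$
\frac{1_A^{(k)}(x)}{\theta^kN^{k-1}}\ \geq\ \frac{\big(\sigma/(800k^5mQ)\big)^{k-1}}{20^k\sigma^kQ^{1-k}}\ \gg_k\ \frac1{\sigma m^{k-1}}\ =\ m.
$$
So no such progression lies in the level-set, once $C$ is large enough. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, {\it On arithmetic progressions in sums of sets of integers}, in A Tribute to Paul Erd\H os, Cambridge Univ. Press, 1990, 105--109.

\bibitem{cksu} H. Cohn, R. Kleinberg, B. Szegedy and C. Umans, {\it Group-theoretic algorithms for matrix multiplication}, Proc. 46th IEEE FOCS (2005), 379--388.

\bibitem{croot} E. Croot, {\it Some properties of lower level-sets of convolutions}, arXiv preprint, 2011.

\bibitem{cls} E. Croot, I. \L aba and O. Sisask, {\it Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. {\bf 22} (2013), 351--365; arXiv:1103.6000.

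\bibitem{fei} Y. Fei, {\it Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma}, preprint arXiv:2611.38354.

\bibitem{foxzhao} J. Fox and Y. Zhao, {\it Removal lemmas and approximate homomorphisms}, Combin. Probab. Comput. {\bf 31} (2022), 721--736.

\bibitem{green} B. Green, {\it Arithmetic progressions in sumsets}, Geom. Funct. Anal. {\bf 12} (2002), 584--597.

\bibitem{hkl} K. Hosseini, Z. Kelley and S. Lovett, {\it Improvements and barriers on the Bogolyubov--Ruzsa theorem}, preprint arXiv:2612.03344.

\bibitem{km} Z. Kelley and R. Meka, {\it Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.

\bibitem{ruzsa} I. Z. Ruzsa, {\it Arithmetic progressions in sumsets}, Acta Arith. {\bf 60} (1991), 191--202.

\bibitem{sanders} T. Sanders, {\it On the Bogolyubov--Ruzsa lemma}, Anal. PDE {\bf 5} (2012), 627--655.

\bibitem{wolf} J. Wolf, {\it The structure of popular difference sets}, Israel J. Math. {\bf 179} (2010), 253--278.

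\end{thebibliography}

\end{document}
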